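\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{globalClaim}{Claim}[subsection]

\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MAC}{\mathrm{MA}_{\omega_1}(\mathrm{Cohen})}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Stationary reflection and the super tree property]{Stationary reflection, the continuum, and the super tree property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
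Sakai and Veli\v{c}kovi\'c proved that the Weak Reflection Principle WRP, together with Martin's Axiom for Cohen forcing, implies the super tree property at $\omega_2$. We show that the failure of CH suffices in place of Martin's Axiom. Thus, under WRP, the super tree property at $\omega_2$ is equivalent to $\neg\CH$. The analogous implication holds at every regular $\kappa$ with $\omega_2\le\kappa\le 2^{\aleph_0}$. The proof is based on a ZFC version of the binary tree of split models used by Cox and Sakai. It also shows that CH fails if and only if no proper forcing adds a cofinal branch to a thin $(\omega_2,\lambda)$-tree, which extends Silver's lemma on $\sigma$-closed forcing.
\end{abstract}

\maketitle

\section{Introduction}

Foreman-Magidor-Shelah~\cite{FMS} introduced the Weak Reflection Principle WRP, which says that for every $\nu\ge\omega_2$, each stationary subset of $[\nu]^\omega$ reflects to a set of size $\omega_1$ that includes $\omega_1$. This is one way for $\omega_2$ to resemble a supercompact cardinal. Another is the \emph{super tree property} of Weiss~\cite{Weiss}. By a theorem of Magidor, an inaccessible cardinal has this property exactly when it is supercompact, and Weiss showed that $\omega_2$ has it under PFA. Sakai and Veli\v{c}kovi\'c connected the two notions, and did the same for the weaker Semistationary Reflection principle SSR and the weaker strong tree property:

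\begin{theorem}[Sakai-Veli\v{c}kovi\'c~\cite{SV}]\label{thm_SV}
Assume $\MAC$.
\begin{enumerate}[label=(\arabic*)]
\item\label{item_SV1} WRP implies that $\omega_2$ has the super tree property.
\item\label{item_SV2} SSR implies that $\omega_2$ has the strong tree property.
\end{enumerate}
\end{theorem}

Some extra hypothesis is needed, since WRP is consistent with CH, and CH yields an $\omega_2$-Aronszajn tree. The weakest possible one is $\neg\CH$. Torres-P\'erez and Wu derived the tree property at $\omega_2$ from $\neg\CH$ and a strong form of Chang's Conjecture~\cite{TW1}, and then showed that $\neg\CH$ suffices in part \ref{item_SV2} of Theorem \ref{thm_SV}~\cite{TW2}. This left open whether it suffices in part \ref{item_SV1}; see the closing questions of \cite{TW2}. The hypotheses that they worked with are too weak for this purpose. Indeed, the super tree property at $\omega_2$ follows neither from $\mathrm{SSR}+\MAC$~\cite{SV} nor from Rado's Conjecture plus $\neg\CH$ (Zhang~\cite{Zhang}).

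We answer the question positively. The answer comes from a characterization of $\neg\CH$ in ZFC (the terminology is explained in Section \ref{sec_Prelims}):

\begin{theorem}[Main Theorem]\label{thm_Main}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{item_notCH} CH fails.
\item\label{item_Guess} For every $\lambda\ge\omega_2$, every thin $(\omega_2,\lambda)$-tree $T$, and every regular $\theta>2^\lambda$, the set of $T$-guessing models is projective stationary in $[H_\theta]^\omega$.
\item\label{item_Proper} For every $\lambda\ge\omega_2$, no proper forcing adds a new cofinal branch to a thin $(\omega_2,\lambda)$-tree.
\end{enumerate}
If WRP holds, they are also equivalent to each of the following:
\begin{enumerate}[label=(\alph*),start=4]
\item\label{item_ITP} $\omega_2$ has the super tree property.
\item\label{item_TP} $\omega_2$ has the tree property.
\end{enumerate}
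\end{theorem}

The new content is that \ref{item_notCH} implies the other clauses \ref{item_Guess} through \ref{item_ITP}. For $\sigma$-closed forcing and $\omega_2$-trees, \ref{item_notCH} $\implies$ \ref{item_Proper} is the classical lemma of Silver. These implications are not special to $\omega_2$, and we prove them in the following form. Here $\WRP_\kappa$ denotes reflection to sets of size less than $\kappa$.

\begin{theorem}\label{thm_General}
Let $\kappa\ge\omega_2$ be regular, and let $\lambda\ge\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item\label{item_Gen1} Suppose $T$ is a $(\kappa,\lambda)$-tree whose levels all have size less than $2^{\aleph_0}$. Then the $T$-guessing models are projective stationary in $[H_\theta]^\omega$ for every regular $\theta>2^\lambda$, and no proper forcing adds a new cofinal branch to $T$.
\item\label{item_Gen2} If $\kappa\le 2^{\aleph_0}$ and $\WRP_\kappa(2^\lambda)$ holds, then $\ITP(\kappa,\lambda)$ holds.
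\end{enumerate}
\end{theorem}

The starting point is an idea of Cox and Sakai~\cite{CS}. From their principle $\mathrm{SCC}^{\mathrm{split}}$ they build a binary tree of countable models, all with the same countable ordinals, in which models at incomparable nodes split below $\omega_2$. Because of the splitting, a branch can be decoded from the set of ordinals that it produces. We build such a tree in ZFC, with splitting below an arbitrary $\lambda$, and decode in the opposite direction. If two sets are both approximated by two of the models, then the first point at which they differ belongs to both models. Splitting therefore makes such a set definable from the two branches. A set approximated by four models is then definable from two independent pairs of branches, and this will put it in the ground model.

The other sources of the argument are as follows. Guessing for a tree is the property isolated in \cite[Lemma 3.2]{SV}, where its stationarity is obtained from $\MAC$; the passage from there to the super tree property is also due to Sakai and Veli\v{c}kovi\'c. Counting the branches of a binary tree of models against the size of a level is the way $\neg\CH$ is used in \cite{TW1,TW2}. Our game combines features of the games $G_1$ and $G_2$ of \cite{SV}, which go back to Veli\v{c}kovi\'c~\cite{Vel}, and the splitting that it yields is akin to the $\Delta$-systems on trees of Rubin-Shelah~\cite{RS}. We also adapt Solovay's argument that mutually generic extensions intersect in the ground model~\cite{Solovay}, and Mycielski's construction of perfect independent sets~\cite{Myc}.

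Section \ref{sec_Prelims} fixes the terminology. Section \ref{sec_Tree} constructs the tree of models, Section \ref{sec_Proof} deduces Theorems \ref{thm_Main} and \ref{thm_General}, and Section \ref{sec_Concluding} contains some consequences and a question.

\section{Preliminaries, and versions of the tree property}\label{sec_Prelims}

Throughout, $\kappa\ge\omega_2$ is regular, $\lambda\ge\kappa$ is a cardinal, and $\theta>2^\lambda$ is regular. We write $P_\kappa X$ for $\{x\subseteq X:|x|<\kappa\}$. A \emph{club} in $P_\kappa X$ is a cofinal set closed under unions of chains of length less than $\kappa$; it is then closed under directed unions of size less than $\kappa$. A \emph{structure on $H_\theta$} is an expansion, in a countable language, of $(H_\theta,\in,\Delta,\kappa,\lambda)$, where $\Delta$ wellorders $H_\theta$. Such a structure $\A$ has definable Skolem functions, and $\Hull^{\A}(X)$ is the closure of $X$ under them. A set $S\subseteq[H_\theta]^\omega$ is \emph{projective stationary} if $\{M\in S: M\cap\omega_1\in A\}$ is stationary for every stationary $A\subseteq\omega_1$.

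\begin{definition}
For a cardinal $\nu\ge\kappa$, $\WRP_\kappa(\nu)$ is the following statement. For every stationary $S\subseteq[\nu]^\omega$ there is $W\in P_\kappa\nu$ such that $\omega_1\subseteq W\cap\kappa\in\kappa$ and $S\cap[W]^\omega$ is stationary in $[W]^\omega$.
\end{definition}

WRP is equivalent to the assertion that $\WRP_{\omega_2}(\nu)$ holds for all $\nu\ge\omega_2$. The requirement $W\cap\omega_2\in\omega_2$ costs nothing. To see this, fix surjections $e_\alpha:\omega_1\to\alpha$ for $0<\alpha<\omega_2$, and shrink $S$ so that its members are closed under $(\alpha,\xi)\mapsto e_\alpha(\xi)$. Any set to which $S$ reflects is then closed under this map too.

\begin{definition}
A \textbf{$(\kappa,\lambda)$-tree} is a sequence $T=\langle T_z:z\in C\rangle$, where $C$ is club in $P_\kappa\lambda$, each level $T_z$ is a subset of $P(z)$, and $t\cap y\in T_y$ whenever $y\subseteq z$ are in $C$ and $t\in T_z$. It is \textbf{thin} if every level has size less than $\kappa$. A set $b\subseteq\lambda$, possibly in a forcing extension, is a \textbf{cofinal branch} of $T$ if $b\cap z\in T_z$ for all $z\in C$.
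\end{definition}

An ordinary $\kappa$-tree with underlying set $\kappa$ gives a thin $(\kappa,\kappa)$-tree. One identifies each node with its set of predecessors, and lets $C$ consist of those $\alpha<\kappa$ that equal the union of the first $\alpha$ levels.

\begin{definition}[Weiss~\cite{Weiss}]\label{def_ITP}
A \textbf{list} is a sequence $D=\langle d_x:x\in P_\kappa\lambda\rangle$ with $d_x\subseteq x$. It is \textbf{thin} if there is a club $C\subseteq P_\kappa\lambda$ such that
\[
T_z:=\{d_x\cap z: z\subseteq x\in P_\kappa\lambda\}
\]
has size less than $\kappa$ for every $z\in C$. An \textbf{ineffable branch} of $D$ is a set $b\subseteq\lambda$ such that $\{x:b\cap x=d_x\}$ is stationary in $P_\kappa\lambda$. The principle $\ITP(\kappa,\lambda)$ says that every thin list has an ineffable branch. The cardinal $\kappa$ has the \textbf{super tree property} if $\ITP(\kappa,\lambda)$ holds for all $\lambda\ge\kappa$.
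\end{definition}

Note that $\langle T_z:z\in C\rangle$ in Definition \ref{def_ITP} is a thin $(\kappa,\lambda)$-tree. All lists and trees belong to $H_\theta$. For $M\prec(H_\theta,\in,\kappa,\lambda)$ we follow \cite{SV} and put
\[
u_M:=\bigcup\,(M\cap P_\kappa\lambda).
\]
Thus $M\cap\lambda\subseteq u_M$. We will use the following standard facts.

\begin{fact}\label{fact_uM}
Suppose $M\prec(H_\theta,\in,\kappa,\lambda)$ and $|M|<\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item If $C\in M$ is club in $P_\kappa\lambda$, then $u_M=\bigcup(M\cap C)\in C$.
\item If $M\cap\kappa\in\kappa$, then every element of $M$ of size less than $\kappa$ is a subset of $M$. In particular $u_M=M\cap\lambda$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $M\prec(H_\theta,\in,\kappa,\lambda)$ and $d\subseteq\lambda$.
\begin{itemize}
\item $d$ is \textbf{$M$-approximated} if $d\cap z\in M$ for every $z\in M\cap P_\kappa\lambda$.
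\item $d$ is \textbf{$M$-guessed} if $d\cap u_M=b\cap u_M$ for some $b\in M\cap P(\lambda)$.
\item Given a $(\kappa,\lambda)$-tree $T$, the model $M$ is \textbf{$T$-guessing} if it is countable, $T\in M$, and every $M$-approximated element of $T_{u_M}$ is $M$-guessed.
\end{itemize}
\end{definition}

The level $T_{u_M}$ exists by Fact \ref{fact_uM}. Whether $d$ is $M$-approximated, or $M$-guessed, depends only on $d\cap u_M$ and $M\cap P(\lambda)$.

\section{A binary tree of split models}\label{sec_Tree}

This section proves the following theorem of ZFC. No assumption is made about the continuum, and no $(\kappa,\lambda)$-tree is involved.

\begin{theorem}\label{thm_Perfect}
Let $\A$ be a structure on $H_\theta$, and let $A\subseteq\omega_1$ be stationary. There are $\delta\in A$, $u\in P_\kappa\lambda$, and countable models $M_\sigma\prec\A$ for $\sigma\in{}^\omega 2$, such that:
\begin{enumerate}[label=(\arabic*)]
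\item $M_\sigma\cap\omega_1=\delta$ and $u_{M_\sigma}=u$ for every $\sigma$;
\item for every $d\subseteq\lambda$, there are at most three $\sigma$ such that $d$ is $M_\sigma$-approximated but not $M_\sigma$-guessed.
\end{enumerate}
\end{theorem}

Fix $\A$ and $A$, and write $H$ for $H_\theta$. Note that $P_\kappa H\subseteq H$.

\subsection{The game}

The game $\mathcal{G}$ has length $\omega$. Player II opens by choosing $\delta\in A$. In round $n$, three elements of $P_\kappa H$ are played: first II plays $r_n$, then I plays $x_n$, and then II plays $z_n\supseteq x_n$. The \emph{outcome} of the run is
\[
M=\Hull^{\A}\big(\delta\cup\{z_n:n<\omega\}\big).
\]
Player II wins if $M\cap\omega_1=\delta$ and $M\cap x_n\subseteq r_n$ for all $n$. So II must bound $M\cap x_n$ before seeing $x_n$.

\begin{lemma}\label{lem_Game}
Player II has a winning strategy in $\mathcal{G}$.
\end{lemma}

\begin{proof}
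Each element of the outcome is generated by finitely many moves, so the game is open for I. By the Gale-Stewart theorem, it is enough to defeat a given strategy $\rho$ for I.

Take a large regular $\chi$. Since $\kappa>\omega_1$ is regular, there is a continuous increasing chain $\langle W_\xi:\xi<\omega_1\cdot\omega\rangle$ of elementary submodels of $(H_\chi,\in)$ such that $\omega_1\cup\{\kappa,H,\rho\}\subseteq W_0$, and for every $\xi$ we have $|W_\xi|<\kappa$, $W_\xi\cap\kappa\in\kappa$ and $W_\xi\in W_{\xi+1}$. Put
\[
z_n:=W_{\omega_1\cdot(n+1)}\cap H.
\]
For club many $\delta<\omega_1$, the hull of $\delta\cup\{z_n:n<\omega\}$ in $\A$ meets $\omega_1$ exactly in $\delta$. Pick such a $\delta$ in $A$, and let $M$ be that hull. Since $M$ is countable, for each $n$ there is $\xi_n$ with
\[
\omega_1\cdot n<\xi_n<\omega_1\cdot(n+1)\quad\text{and}\quad M\cap z_n\subseteq W_{\xi_n}.
\]
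Put $r_n:=W_{\xi_n}\cap H$.

Let II play $\delta,r_0,z_0,r_1,z_1,\dots$ against $\rho$. All of II's moves up to and including $r_n$ belong to $W_{\xi_n+1}$, so the reply $x_n$ of $\rho$ does too. Hence $x_n\subseteq W_{\xi_n+1}\cap H\subseteq z_n$, and the run is legal. Its outcome is $M$, and $M\cap x_n\subseteq M\cap z_n\subseteq r_n$. So II wins.
\end{proof}

Fix a winning strategy $\tau$ for II, and let $\delta$ be its opening move. Let $\PP$ be the set of finite sequences from $P_\kappa H$, regarded as sequences of moves of Player I. For $p\in\PP$ of length $n$, let $c(p)\in P_\kappa H$ be the union of the sets $r_0,z_0,\dots,r_{n-1},z_{n-1},r_n$ that $\tau$ plays against $p$. For an $\omega$-sequence $f$ from $P_\kappa H$, let $M(f)$ be the outcome when $\tau$ plays against $f$. Then $M(f)\cap\omega_1=\delta$, and the following hold:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $c(p)\cup x\subseteq c(p\cat x)$.
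\item\label{P2} If $f$ extends $p\cat x$, then $x\subseteq z$ for some $z\in M(f)\cap P_\kappa H$.
\item\label{P3} If $f$ extends $p\cat x$, then $M(f)\cap x\subseteq c(p)$.
\end{enumerate}

\subsection{Interleaved runs}

In \cite{CS}, two models that have split below $\omega_2$ stay split in all further extensions with the same countable ordinals. This is not automatic above $\omega_2$. We maintain the splitting by interleaving the runs.

Let $I$ be a nonempty hereditarily finite set. The conditions of $\PP_I$ are the tuples $\vec p=\langle p_i:i\in I\rangle$ of elements of $\PP$. Put $c(\vec p):=\bigcup_{i\in I}c(p_i)$. A \emph{step} from $\vec p$ replaces a single coordinate $p_i$ by $p_i\cat x$, where
\[
c(\vec p)\subseteq x\in P_\kappa H.
\]
We write $\vec q\le\vec p$ if $\vec q$ can be reached from $\vec p$ in finitely many steps. The definition is symmetric in the coordinates, so any enumeration of $I$ identifies $\PP_I$ with $\PP_{|I|}$. For nonempty $J\subseteq I$, say that \emph{$J$ leads in $\vec p$} if $c(\vec p\rest J)=c(\vec p)$.

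\begin{lemma}\label{lem_Lift}
Let $\emptyset\ne J\subseteq I$ and $\vec p\in\PP_I$.
\begin{enumerate}[label=(\arabic*)]
\item\label{L1} If $\vec q\le\vec p$, then $\vec q\rest J\le\vec p\rest J$.
\item\label{L2} After any step in a coordinate from $J$, the set $J$ leads.
\item\label{L3} If $J$ leads in $\vec p$, and $\vec q\le\vec p\rest J$ in $\PP_J$, then $\vec q\cup\vec p\rest(I\setminus J)\le\vec p$.
\item\label{L4} If $E$ is dense open in $\PP_J$, then $\{\vec q\in\PP_I:\vec q\rest J\in E\}$ is dense open in $\PP_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step in $\PP_I$ either leaves the restriction to $J$ unchanged or restricts to a step in $\PP_J$, which gives \ref{L1}. Part \ref{L2} follows from \ref{P1}. For \ref{L3}, every set appended on the way from $\vec p\rest J$ to $\vec q$ includes $c(\vec p\rest J)=c(\vec p)$, by \ref{P1}. So these steps remain steps when the other coordinates are present. Part \ref{L4} follows from the first three.
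\end{proof}

Now fix a sufficiently large regular $\chi$, and a countable $N\prec(H_\chi,\in)$ with $\A,\tau\in N$. Then $\delta$ and all of the posets $\PP_I$ belong to $N$. Let $\pi:N\to\bar N$ be the transitive collapse, and put $u:=\bigcup(N\cap P_\kappa\lambda)$.

A descending sequence $\langle\vec p^{\,n}:n<\omega\rangle$ in $\PP_I\cap N$ is \emph{generic} if it meets every dense open subset of $\PP_I$ that belongs to $N$. In that case each $f_i:=\bigcup_n p^n_i$ is an $\omega$-sequence, and we call $\langle f_i:i\in I\rangle$ a \emph{generic tuple}. By Lemma \ref{lem_Lift}, restricting a generic sequence to a nonempty set of coordinates gives a generic sequence.

\begin{lemma}\label{lem_Cover}
Suppose $f$ is a member of a generic tuple. Then $M(f)\subseteq N$. Every $y\in N\cap P_\kappa H$ is included in some term of $f$, and hence in some $z\in M(f)\cap P_\kappa H$. In particular $u_{M(f)}=u$.
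\end{lemma}

\begin{proof}
The initial segments of $f$ are in $N$, so the moves of $\tau$ against $f$ are in $N$. Also $\delta\subseteq N$ and $N\cap H\prec\A$. Hence $M(f)\subseteq N$. The conditions in which a given coordinate has a term including $y$ form a dense open set in $N$; now use \ref{P2}. Finally, if $y\subseteq\lambda$ and $y\subseteq z\in M(f)\cap P_\kappa H$, then $y\subseteq z\cap\lambda\in M(f)\cap P_\kappa\lambda$.
\end{proof}

\subsection{Sets approximated by two models}

In this subsection $\langle\vec p^{\,n}:n<\omega\rangle$ is a generic sequence in $\PP_2$, and $(f,g)$ is the resulting pair. Let $G$ be the filter on $\pi(\PP_2)$ generated by the conditions $\pi(\vec p^{\,n})$. It is generic over $\bar N$.

\begin{lemma}[Splitting]\label{lem_Split}
$M(f)\cap M(g)\subseteq c(\vec p^{\,0})$.
\end{lemma}

\begin{proof}
By deleting repetitions and inserting intermediate conditions, we may assume that each $\vec p^{\,n+1}$ is one step from $\vec p^{\,n}$. Let $a\in M(f)\cap M(g)$. By Lemma \ref{lem_Cover} and \ref{P1}, there is a least $n$ with $a\in c(\vec p^{\,n})$.

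Suppose $n>0$. By symmetry, assume that the step from $\vec p^{\,n-1}$ to $\vec p^{\,n}$ changes the coordinate belonging to $f$. The other coordinate $q$ of $\vec p^{\,n}$ is then also a coordinate of $\vec p^{\,n-1}$, so $a\notin c(q)$. The next step that changes $q$ replaces it by some $q\cat x$ with $x\supseteq c(\vec p^{\,n})$. So $a\in M(g)\cap x$, and \ref{P3} gives $a\in c(q)$. This is a contradiction.
\end{proof}

\begin{lemma}[Decoding]\label{lem_Decode}
If $d\subseteq\lambda$ is both $M(f)$-approximated and $M(g)$-approximated, then $\bar d:=\pi[d\cap N]$ belongs to $\bar N[G]$.
\end{lemma}

\begin{proof}
For $h\in\{f,g\}$, put
\[
\bar M_h:=\pi[M(h)]\quad\text{and}\quad Z_h:=\pi[M(h)\cap P_\kappa\lambda].
\]
The sequence $\langle\pi(h(n)):n<\omega\rangle$ can be read off from $G$. The model $\bar M_h$ is the hull in $\pi(\A)$ of $\delta$ together with the sets $z_n$ that $\pi(\tau)$ plays against this sequence. So $\bar M_h$ and $Z_h$ belong to $\bar N[G]$, and are countable there. Also $\bar M_h\prec\pi(\A)$, and $\bigcup Z_h=\pi(\lambda)$ by Lemma \ref{lem_Cover}.

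Let $R:=c(\vec p^{\,0})\cap\lambda$, which is in $N\cap P_\kappa\lambda$. By Lemma \ref{lem_Cover}, $R\subseteq z$ for some $z\in M(f)\cap P_\kappa\lambda$. Since $d\cap z\in M(f)\subseteq N$, we have $d\cap R\in N$. Put $\bar R:=\pi(R)$ and $v:=\pi(d\cap R)$, both of which are in $\bar N$. Working in $V$, call a set $e\subseteq\pi(\lambda)$ a \emph{candidate} if
\begin{itemize}
\item $e\cap\bar R=v$; and
\item $e\cap w\in\bar M_h$ whenever $h\in\{f,g\}$ and $w\in Z_h$.
\end{itemize}

\begin{globalClaim}\label{clm_Unique}
$\bar d$ is the only candidate.
\end{globalClaim}

\begin{proof}
If $z$ and $d\cap z$ are both in $N$, then $\bar d\cap\pi(z)=\pi(d\cap z)$. It follows that $\bar d$ is a candidate.

Suppose $e$ and $e'$ are distinct candidates, and let $\alpha$ be the least element of $e\mathbin{\triangle}e'$. Given $h\in\{f,g\}$, choose $w\in Z_h$ with $\alpha\in w$. Then $e\cap w$ and $e'\cap w$ are in $\bar M_h$, and $\alpha$ is the least element of their symmetric difference. Hence $\alpha\in\bar M_h$. So $\alpha\in\bar M_f\cap\bar M_g$, and Lemma \ref{lem_Split} gives $\alpha\in\bar R$. But $e$ and $e'$ agree on $\bar R$, a contradiction.
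\end{proof}

In $\bar N[G]$, enumerate $Z_f\cup Z_g$ as $\langle w_n:n<\omega\rangle$. Consider the tree of finite sequences $\langle e_n:n<k\rangle$ such that, for all $m,n<k$:
\begin{itemize}
\item $e_n\subseteq w_n$, and $e_n\in\bar M_h$ for each $h\in\{f,g\}$ with $w_n\in Z_h$;
\item $e_n\cap w_m=e_m\cap w_n$ and $e_n\cap\bar R=v\cap w_n$.
\end{itemize}
This tree belongs to $\bar N[G]$. For each of its infinite branches, $\bigcup_n e_n$ is a candidate. In $V$ it has the infinite branch $\langle\bar d\cap w_n:n<\omega\rangle$. Wellfoundedness is absolute to $\bar N[G]$, which is a transitive model of ZFC without Power Set. So the tree has an infinite branch in $\bar N[G]$, and by Claim \ref{clm_Unique} the union of that branch is $\bar d$.
\end{proof}

\subsection{Sets approximated by four models}

The poset $\PP_4$ is not the product $\PP_2\times\PP_2$. However, Lemma \ref{lem_Lift} leaves enough independence between the two pairs of coordinates to run Solovay's argument.

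\begin{lemma}\label{lem_Four}
Suppose $(f_0,f_1,f_2,f_3)$ is a generic tuple, and $d\subseteq\lambda$ is $M(f_i)$-approximated for every $i<4$. Then there is $b\in N\cap P(\lambda)$ with $b\cap N=d\cap N$.
\end{lemma}

\begin{proof}
Fix a generic sequence in $\PP_4$ that produces the tuple. Its restrictions to $\{0,1\}$ and to $\{2,3\}$ generate $\bar N$-generic filters $G_0$ and $G_1$ on $\pi(\PP_2)$. By Lemma \ref{lem_Decode}, there are $\PP_2$-names $\dot d_0,\dot d_1\in N$ for subsets of $\lambda$ such that
\begin{equation}\label{eq_Names}
\pi(\dot d_0)^{G_0}=\pi[d\cap N]=\pi(\dot d_1)^{G_1}.
\end{equation}
Let $E$ be the set of $(p_0,p_1,p_2,p_3)\in\PP_4$ that satisfy one of the following, where forcing refers to $\PP_2$:
\begin{enumerate}[label=(\roman*)]
\item\label{E1} $(p_0,p_1)$ decides ``$\alpha\in\dot d_0$'' for every $\alpha<\lambda$.
\item\label{E2} For some $\alpha<\lambda$, $(p_0,p_1)$ decides ``$\alpha\in\dot d_0$'', $(p_2,p_3)$ decides ``$\alpha\in\dot d_1$'', and the two decisions are opposite.
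\end{enumerate}
Then $E\in N$, and $E$ is open by Lemma \ref{lem_Lift}\ref{L1}.

\begin{globalClaim}
$E$ is dense in $\PP_4$.
\end{globalClaim}

\begin{proof}
Let $\vec p=(p_0,p_1,p_2,p_3)$ be given. After one step we may assume that $\{0,1\}$ leads in $\vec p$. If \ref{E1} holds, we are done. Otherwise there are $\alpha<\lambda$ and $\vec q,\vec q\,'\le(p_0,p_1)$ that force $\alpha\in\dot d_0$ and $\alpha\notin\dot d_0$, respectively. Put
\[
x:=c(\vec q)\cup c(\vec q\,')\supseteq c(\vec p),
\]
and choose $\vec s\le(p_2\cat x,p_3)$ in $\PP_2$ deciding ``$\alpha\in\dot d_1$''. Then in $\PP_4$,
\[
\vec p\ \ge\ (\vec q,p_2,p_3)\ \ge\ (\vec q,p_2\cat x,p_3)\ \ge\ (\vec q,\vec s).
\]
The first inequality holds by Lemma \ref{lem_Lift}\ref{L3}. The second is a single step, after which $\{2,3\}$ leads. The third is Lemma \ref{lem_Lift}\ref{L3} again. For the same reasons $(\vec q\,',\vec s)\le\vec p$. One of $(\vec q,\vec s)$ and $(\vec q\,',\vec s)$ satisfies \ref{E2}.
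\end{proof}

So some term $(p_0,p_1,p_2,p_3)$ of the generic sequence is in $E$. If it satisfied \ref{E2}, there would be a witness $\alpha$ in $N$, contrary to \eqref{eq_Names}. Hence it satisfies \ref{E1}. The set
\[
b:=\{\alpha<\lambda:(p_0,p_1)\Vdash\alpha\in\dot d_0\}
\]
is in $N$, and $\pi(b)=\pi(\dot d_0)^{G_0}=\pi[d\cap N]$. Thus $b\cap N=d\cap N$.
\end{proof}

It remains to move $b$ from $N$ into the smaller models. This is the reason for playing the game with subsets of $H$, rather than subsets of $\lambda$.

\begin{lemma}\label{lem_Catch}
Suppose $f$ is a member of a generic tuple, $d\subseteq\lambda$ is $M(f)$-approximated, and $b\in N\cap P(\lambda)$ satisfies $b\cap N=d\cap N$. Then $b\in M(f)$ and $b\cap u=d\cap u$. In particular, $d$ is $M(f)$-guessed.
\end{lemma}

\begin{proof}
Let $z\in M(f)\cap P_\kappa\lambda$. The sets $b\cap z$ and $d\cap z$ are both in $N$, and they have the same intersection with $N$. By elementarity they are equal. Therefore $b\cap u=d\cap u$, and $b$ is $M(f)$-approximated.

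By Lemma \ref{lem_Cover}, there is $Y\in M(f)\cap P_\kappa H$ with $b\in Y$. As $|Y|<\kappa$, elementarity provides $z\in M(f)\cap P_\kappa\lambda$ on which distinct elements of $Y\cap P(\lambda)$ have distinct traces. Then $b$ is definable from $Y$, $z$ and $b\cap z$, all of which are in $M(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Perfect}}

Let $E_0\supseteq E_1\supseteq\cdots$ be dense open subsets of $\PP_4$, each in $N$, such that every dense open subset of $\PP_4$ in $N$ includes some $E_n$. We define conditions
\[
\langle p_s:s\in{}^n2\rangle\in\PP_{{}^n2}\cap N
\]
by recursion on $n$, starting with $p_\emptyset=\emptyset$. Given level $n$, duplicate each coordinate to obtain the condition $\langle p_{s\restriction n}:s\in{}^{n+1}2\rangle$. Using Lemma \ref{lem_Lift}\ref{L4} finitely many times inside $N$, extend it to a condition $\langle p_s:s\in{}^{n+1}2\rangle\in N$ such that
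\[
(p_{s_0},p_{s_1},p_{s_2},p_{s_3})\in E_n\quad\text{for all distinct }s_0,s_1,s_2,s_3\in{}^{n+1}2.
\]
For $\sigma\in{}^\omega2$, put $f_\sigma:=\bigcup_n p_{\sigma\restriction n}$.

Suppose $\sigma_0,\dots,\sigma_3$ are distinct, and choose $m$ so that their restrictions to $m$ are distinct. By Lemma \ref{lem_Lift}\ref{L1}, the conditions $\langle p_{\sigma_i\restriction n}:i<4\rangle$ for $n\ge m$ form a descending sequence in $\PP_4\cap N$. This sequence meets every $E_n$. Hence $(f_{\sigma_0},\dots,f_{\sigma_3})$ is a generic tuple.

Put $M_\sigma:=M(f_\sigma)$. Then $M_\sigma\cap\omega_1=\delta\in A$ because $\tau$ is winning, and $u_{M_\sigma}=u$ by Lemma \ref{lem_Cover}. If a set $d$ is $M_\sigma$-approximated for four distinct $\sigma$, then by Lemmas \ref{lem_Four} and \ref{lem_Catch} it is guessed by each of those four models. This proves the theorem. \qed

\section{Proofs of Theorems \ref{thm_Main} and \ref{thm_General}}\label{sec_Proof}

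For Theorem \ref{thm_Main} we show
\[
\text{\ref{item_notCH}}\implies\text{\ref{item_Guess}}\implies\text{\ref{item_Proper}}\implies\text{\ref{item_notCH}}
\]
in ZFC, and then, assuming WRP,
\[
\text{\ref{item_Guess}}\implies\text{\ref{item_ITP}}\implies\text{\ref{item_TP}}\implies\text{\ref{item_notCH}}.
\]
Sections \ref{sec_ab}, \ref{sec_bc} and \ref{sec_bd} treat an arbitrary regular $\kappa\ge\omega_2$. The first two prove part \ref{item_Gen1} of Theorem \ref{thm_General}. When $\kappa\le2^{\aleph_0}$, the levels of a thin tree have size less than $2^{\aleph_0}$, so Sections \ref{sec_ab} and \ref{sec_bd} prove part \ref{item_Gen2}.

\subsection{\ref{item_notCH} $\implies$ \ref{item_Guess}}\label{sec_ab}

Let $T$ be a $(\kappa,\lambda)$-tree whose levels have size less than $2^{\aleph_0}$. Let $A\subseteq\omega_1$ be stationary, and let $\A$ be any structure on $H_\theta$ with a constant for $T$. We need a $T$-guessing $M\prec\A$ with $M\cap\omega_1\in A$.

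Take $u$ and $\langle M_\sigma:\sigma\in{}^\omega2\rangle$ from Theorem \ref{thm_Perfect}. If $M_\sigma$ is not $T$-guessing, then some $t\in T_u$ is $M_\sigma$-approximated but not $M_\sigma$-guessed. Each $t$ does this for at most three $\sigma$, and $3\cdot|T_u|<2^{\aleph_0}$. So some $M_\sigma$ is $T$-guessing.

\subsection{\ref{item_Guess} $\implies$ \ref{item_Proper}}\label{sec_bc}

Let $T$ be a $(\kappa,\lambda)$-tree for which the $T$-guessing models are stationary in $[H_\theta]^\omega$. Suppose $\mathbb{Q}$ is proper and $q\in\mathbb{Q}$ forces that $\dot b$ is a cofinal branch of $T$. For a large regular $\chi$, choose a countable $M^*\prec(H_\chi,\in)$ with $\mathbb{Q},q,\dot b\in M^*$ such that $M:=M^*\cap H_\theta$ is $T$-guessing. Let $K$ be a $V$-generic filter containing an $(M^*,\mathbb{Q})$-generic condition below $q$, and let $b:=\dot b^K$. Then $M^*[K]\cap V=M^*$.

The set $t:=b\cap u_M$ belongs to $T_{u_M}$, and so to $V$. For $z\in M\cap(P_\kappa\lambda)^V$, the set $t\cap z=b\cap z$ lies in both $M^*[K]$ and $V$, hence in $M$. Thus $t$ is $M$-approximated, and there is $b'\in M\cap P(\lambda)$ with $b'\cap u_M=b\cap u_M$. Now $b$ and $b'$ are elements of $M^*[K]$ that agree on $M^*[K]\cap\lambda=M\cap\lambda$. By elementarity $b=b'\in V$. So no condition forces $\dot b$ to be a new cofinal branch.

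\subsection{\ref{item_Proper} $\implies$ \ref{item_notCH}}\label{sec_ca}

Assume CH. For $\omega_1\le\alpha<\omega_2$, let $T_\alpha:=[\alpha]^{\le\omega}$. This defines a thin $(\omega_2,\omega_2)$-tree. The $\sigma$-closed poset $\mathrm{Col}(\omega_1,\omega_2)$ adds a cofinal subset of $\omega_2^V$ of order type $\omega_1$. The proper initial segments of that set are countable, and hence in $V$. So it is a new cofinal branch of $T$.

\subsection{\ref{item_Guess} $\implies$ \ref{item_ITP}}\label{sec_bd}

This step follows the approach of \cite{SV}. Assume $\WRP_\kappa(2^\lambda)$. Let $D=\langle d_x:x\in P_\kappa\lambda\rangle$ be a thin list, and let $T=\langle T_z:z\in C\rangle$ be the thin tree from Definition \ref{def_ITP}. Assume that the $T$-guessing models are stationary in $[H_\theta]^\omega$. We find an ineffable branch of $D$.

Let $\A$ be a structure on $H_\theta$ with constants for $D$ and $T$. Fix $X\prec\A$ with $P(\lambda)\subseteq X$ and $|X|=2^\lambda$. If $M\prec\A$ is $T$-guessing, then so is $M\cap X$, since it is elementary in $\A$ and contains the same subsets of $\lambda$. Therefore
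\[
S:=\{M\in[X]^\omega: M\prec\A\text{ and }M\text{ is }T\text{-guessing}\}
\]
is stationary in $[X]^\omega$. Apply $\WRP_\kappa(2^\lambda)$ through a bijection between $X$ and $2^\lambda$ that fixes $\kappa$ pointwise. We obtain $W\in P_\kappa X$ such that $\omega_1\subseteq W\cap\kappa\in\kappa$ and $S\cap[W]^\omega$ is stationary in $[W]^\omega$. As a directed union of elementary submodels, $W$ is elementary in $\A$. Put $x:=W\cap\lambda=u_W$.

\begin{globalClaim}\label{clm_Approx}
$d_x$ is $W$-approximated.
\end{globalClaim}

\begin{proof}
Given $z\in W\cap P_\kappa\lambda$, choose $y\in W\cap C$ with $z\subseteq y$. By Fact \ref{fact_uM}, $y\subseteq x$ and $T_y\subseteq W$. So $d_x\cap y\in T_y\subseteq W$, and hence $d_x\cap z\in W$.
\end{proof}

By Claim \ref{clm_Approx}, club many $M\in[W]^\omega$ are closed under the map $z\mapsto d_x\cap z$ on $W\cap P_\kappa\lambda$. Let $M\in S$ be one of them. Then $u_M\subseteq x$, so $d_x\cap u_M$ is an $M$-approximated element of $T_{u_M}$. Thus there is $b_M\in M\cap P(\lambda)$ with $b_M\cap u_M=d_x\cap u_M$. By Fodor's Lemma, $b_M$ takes a constant value $b\in W$ on a stationary subset of $[W]^\omega$. The sets $u_M$, for $M$ in that stationary set, cover $x$. Hence
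\[
b\cap x=d_x.
\]

If $b$ were not an ineffable branch, then by elementarity there would be a club $C'\in W$ such that $b\cap y\ne d_y$ for all $y\in C'$. But $x=u_W\in C'$ by Fact \ref{fact_uM}. So $b$ is an ineffable branch of $D$.

\subsection{\ref{item_ITP} $\implies$ \ref{item_TP} $\implies$ \ref{item_notCH}}

Both implications are known, and neither uses WRP. The principle $\ITP(\omega_2,\omega_2)$ implies the tree property at $\omega_2$~\cite{Weiss}, and CH implies that there is an $\omega_2$-Aronszajn tree (Specker~\cite{Specker}). This completes the proofs of Theorems \ref{thm_Main} and \ref{thm_General}.

\section{Concluding Remarks}\label{sec_Concluding}

Theorem \ref{thm_Main} applies to any axiom that implies both WRP and $\neg\CH$. One example is Todorcevic's Strong Reflection Principle SRP, which implies WRP and $2^{\aleph_0}=\aleph_2$ (see \cite{FJ} and \cite{Woodin}). Also, $\mathrm{MA}^+(\sigma\text{-closed})$ implies WRP~\cite{FMS}. We conclude:

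\begin{corollary}
SRP implies that $\omega_2$ has the super tree property. So does $\mathrm{MA}^+(\sigma\text{-closed})+\neg\CH$.
\end{corollary}

Viale and Weiss~\cite{VW} proved that if $\kappa$ is inaccessible, and a proper forcing with the $\kappa$-covering and $\kappa$-approximation properties forces the super tree property at $\kappa$, then $\kappa$ is supercompact. Combined with Theorem \ref{thm_Main}, this gives:

\begin{corollary}
Suppose $\kappa$ is inaccessible, and some proper forcing with the $\kappa$-covering and $\kappa$-approximation properties forces $\kappa=\omega_2$ and $\WRP+\neg\CH$. Then $\kappa$ is supercompact.
\end{corollary}

We next comment on the hypotheses, using some standard models. The theory $\WRP+\neg\CH$ is strictly weaker than $\WRP+\MAC$. A countable support iteration of Sacks forcing of supercompact length forces WRP, by the usual lifting argument, and forces $2^{\aleph_0}=\aleph_2$; but $\MAC$ fails in the extension. By the results of \cite{SV} and \cite{Zhang} quoted in the introduction, WRP cannot be replaced by SSR or by Rado's Conjecture in Theorem \ref{thm_Main}. Nor can $2^\lambda$ be replaced by $\lambda$ in Theorem \ref{thm_General}\ref{item_Gen2}. Mitchell's forcing over $L$, at a cardinal that is weakly compact but not ineffable, produces a model of $\WRP_{\omega_2}(\omega_2)+\neg\CH$, whereas $\ITP(\omega_2,\omega_2)$ implies that $\omega_2$ is ineffable in $L$~\cite{WeissThesis}.

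Finally, consider the assertion that proper forcing adds no cofinal branches to thin $(\kappa,\kappa)$-trees. It can fail for $\kappa=\omega_1$, because of Suslin trees. By Theorem \ref{thm_General} it holds for every regular $\kappa$ with $\omega_2\le\kappa\le2^{\aleph_0}$. It fails whenever $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, by the example in Section \ref{sec_ca}. Our argument produces only $2^{\aleph_0}$ models, and so does not decide the remaining case.

\begin{question}
Suppose $\kappa>2^{\aleph_0}$ is regular and $\mu^{\aleph_0}\ge\kappa$ for some $\mu<\kappa$; for instance, $\kappa=\aleph_{\omega+1}$ under GCH. Can a proper forcing add a new cofinal branch to a thin $(\kappa,\kappa)$-tree?
\end{question}

\begin{thebibliography}{99}

\bibitem{CS} S. Cox and H. Sakai, \emph{A variant of Shelah's characterization of Strong Chang's Conjecture}, Math. Log. Q. \textbf{65} (2019), 251--257.

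\bibitem{FJ} Q. Feng and T. Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. (2) \textbf{58} (1998), 271--283.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{Myc} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{RS} M. Rubin and S. Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic \textbf{33} (1987), 43--81.

\bibitem{SV} H. Sakai and B. Veli\v{c}kovi\'c, \emph{Stationary reflection principles and two cardinal tree properties}, J. Inst. Math. Jussieu \textbf{14} (2015), 69--85.

\bibitem{Solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

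\bibitem{Specker} E. Specker, \emph{Sur un probl\`eme de Sikorski}, Colloq. Math. \textbf{2} (1949), 9--12.

\bibitem{TW1} V. Torres-P\'erez and L. Wu, \emph{Strong Chang's Conjecture and the tree property at $\omega_2$}, Topology Appl. \textbf{196} (2015), 999--1004.

\bibitem{TW2} V. Torres-P\'erez and L. Wu, \emph{Strong Chang's Conjecture, Semi-Stationary Reflection, the Strong Tree Property and two-cardinal square principles}, Fund. Math. \textbf{236} (2017), 247--262.

\bibitem{Vel} B. Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992), 256--284.

\bibitem{VW} M. Viale and C. Weiss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687.

\bibitem{WeissThesis} C. Weiss, \emph{Subtle and ineffable tree properties}, Ph.D. thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2010.

\bibitem{Weiss} C. Weiss, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic \textbf{163} (2012), 1710--1717.

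\bibitem{Woodin} W. H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, second edition, de Gruyter, Berlin, 2010.

\bibitem{Zhang} J. Zhang, \emph{Rado's Conjecture and its Baire version}, J. Math. Log. \textbf{20} (2020), 1950015.

\end{thebibliography}

\end{document}
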